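# Algorithmic Kinetics at Finite Window Length: Accuracy for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract**

Fischbacher's "algorithmic kinetics" describes reacting polymer tapes by an ordinary differential equation (ODE) for the probabilities of length-$k$ subsequences. Longer subsequences are estimated from a Markov process. That this becomes accurate for large $k$ was stated without proof or rate.

We prove an error bound that holds for all times at once. If the chemistry obeys detailed balance and allows local exchange of monomers, the error in any fixed subsequence probability is at most $Ce^{-\gamma k}$, uniformly in time. This holds at every positive temperature, for arbitrarily strong catalysis, and for every stationary initial state of the given composition. The exponential order is optimal. For arbitrary rules, we show that the entire probability table and the predicted entropy converge on bounded time intervals. Under detailed balance alone, we bound the all-time error of the free energy by an explicit free energy gap.

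Worked examples show that neither hypothesis of the main result can be dropped. In one of them, a reversible chemistry never produces a self-replicator, yet the ODE predicts that one emerges, for every $k$.

## 1 Introduction

Toy models of abiogenesis often consist of symbol sequences that rewrite one another. Fischbacher [1] connected such models to chemical kinetics. In his framework, two randomly chosen stretches of tape meet and are rewritten by a local rule. The rate of change of a subsequence probability depends on the probabilities of longer subsequences, so the exact rate equations form an infinite hierarchy. The "algorithmic kinetics ODE" (AK-ODE) closes this hierarchy at length $k$ by treating the tape as a Markov process.

The article [1] sketches a uniqueness argument and supports convergence in $k$ numerically. Its intended applications raise three questions:

1. How large is the error at a given $k$?
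2. Is the predicted entropy right? Comparisons with the Landauer bound depend on this. It does not follow from convergence of subsequence probabilities, because entropy per site is not continuous in those.
3. Can one $k$ serve for all times? Relaxation and the emergence of replicators are long-time phenomena, and autocatalysis amplifies small errors exponentially.

Theorems 1 and 2 answer the first two questions for every rule of finite range. Theorems 3 and 4 address the third. Theorem 4 is the main result, and section 4 shows where it stops being true.

**On the Relation to Earlier Work**

The Markov closure is much older than [1]. It appears as local structure theory [2] and as the cluster approximation [3]. Pioch, Grüne, Kriecherbauer and Margaliot [4] proved Lipschitz continuity and invariance of the state space at every order for the totally asymmetric exclusion process. Their evidence for accuracy is numerical and heuristic. Theorem 1 is preparatory: it combines such well-posedness with a finite-speed-of-propagation argument of a familiar kind [5].

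Two works come closest to our long-time results. Hu and Ramanan [6] prove an H-theorem for a Markov closure of fixed order for interacting diffusions, and exponential relaxation on the line. These results concern the closed equation itself, rather than its error as the order grows. Khoo, Li, Wang and Yang [7] prove time-uniform error bounds for linear cluster approximations of reversible spin dynamics with a spectral gap. Their bounds are in $L^2$ of the equilibrium measure. Here both the dynamics and the closure are nonlinear, and the initial state may be singular with respect to equilibrium.

Several ingredients are borrowed. Decrease of the free energy per site goes back to Holley [8], and maximum-entropy closures are known to inherit dissipation [9]. Conditional mutual information is used to guide such truncations in quantum dynamics [10]. Lemma B is a stationary version of the one-dimensional logarithmic Sobolev inequality [11]. Entropy decay for nonlinear spin exchange in finite systems at high temperature is proved in [12].

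## 2 Modeling Approach

### 2.1 General Principles

1. Tapes are written in a finite alphabet $\mathcal A$. A *state* is a stationary probability measure $\nu$ on $\mathcal A^{\mathbb Z}$. We write $\nu(w)$ for the probability of the word $w$, $\nu|_n$ for the law of $n$ consecutive letters, and
$$\|\nu-\nu'\|_n=\sum_{w\in\mathcal A^n}|\nu(w)-\nu'(w)|.$$

2. A *$k$-table* is a probability vector $\sigma$ on $\mathcal A^k$ whose two marginals on $k-1$ consecutive letters agree. These tables form a compact convex set $\Sigma_k$. The *Markov extension* $M\sigma$ is the stationary Markov process of memory $k-1$ with $k$-table $\sigma$.

3. Let $H_n(\nu)$ be the Shannon entropy of $\nu|_n$. The increments $h_n=H_n-H_{n-1}$ decrease to the entropy per site $h$, which is upper semicontinuous. We have $h(M\sigma)=h_k(\sigma)$. We put $\eta_k=H_k/k-h$, so that $0\le h_k-h\le\eta_k\to0$ for every state.

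### 2.2 Interaction Rules

Fix a window length $r\ge2$ and put $s=r-1$. A *rule* assigns a rate $\kappa(u,v;u',v')\ge0$ to each reaction $(u,v)\to(u',v')$ of words in $\mathcal A^r$. Either window may play the role of the program, so we take $\kappa(u,v;u',v')=\kappa(v,u;v',u')$. Every evaluator of [1] with bounded reach gives such a rule after symmetrization. Single-tape reactions are those that ignore the partner window.

Choose $\Lambda>0$ with $\sum_{u',v'}\kappa(u,v;u',v')\le\Lambda$ for all $u,v$, and put $\beta=2s\Lambda$. The long-time results use two conditions.

**(DB) Detailed balance.** There is an energy $\varphi:\mathcal A^{\ell+1}\to\mathbb R$, in units of $k_BT$, with $r>2\ell$. Reactions leave the first and last $\ell$ letters of each window unchanged, which can be arranged by padding. If $E(w)$ is the sum of $\varphi$ over the subwords of $w$ of length $\ell+1$, then
$$\kappa(u,v;u',v')\,e^{-E(u)-E(v)}=\kappa(u',v';u,v)\,e^{-E(u')-E(v')}.$$

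**(X) Local exchange.** The alphabet is partitioned into classes, thought of as isomers of one monomer. Every reaction conserves the total number of letters in each class. Moreover, there is an odd $L\ge r$ such that for all $U,V\in\mathcal A^L$ one can

- (i) replace the central letter of $U$ by any letter of its class, and
- (ii) exchange the central letters of $U$ and $V$.

Each of these net changes must be achievable by a finite sequence of reactions of positive rate between a window inside the first word and a window inside the second.

With one class, (X) holds as soon as all point mutations have positive rate. With singleton classes, it describes a closed system in which monomers are only rearranged. Catalyzed reactions may be arbitrarily much faster than those that provide (X).

## 3 ODE Perspective

In state $\nu$, a window changes from $u$ to $u'\ne u$ at rate
$$\Lambda K^\nu(u,u')=\sum_{v,v'}\kappa(u,v;u',v')\,\nu(v).$$
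We choose the diagonal so that $K^\nu$ is a stochastic matrix. Let $K^\nu_I$ be its action on a window $I\subset\mathbb Z$, and put $\mathcal L_\nu f=\Lambda\sum_I(K_I^\nu f-f)$. The exact hierarchy is
$$\boxed{\ \frac{d}{dt}\mu_t(f)=\mu_t(\mathcal L_{\mu_t}f)\quad\text{for all $f$ depending on finitely many sites.}\ }\tag{1}$$
For $k\ge r$, the AK-ODE is
$$\boxed{\ \frac{d}{dt}\sigma_t(w)=\nu_t^k(\mathcal L_{\nu_t^k}\mathbf 1_w),\qquad \nu_t^k=M\sigma_t,\qquad \sigma_0=\mu_0|_k,\qquad w\in\mathcal A^k.\ }\tag{2}$$
We write
$$e_n(t)=\|\nu_t^k-\mu_t\|_n,\qquad \varepsilon_k=\eta_k(\mu_0)+1/k.$$
Then $\varepsilon_k\to0$ for every initial state, and $\varepsilon_k=O(1/k)$ for a Markov initial state.

Constants $C$ may change from line to line. They depend on the rule and, under (X), on the class densities. They never depend on $k$, on $t$, or otherwise on $\mu_0$.

**Existence, Uniqueness and Local Error:** We first show that (1) is the right object to compare with.

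**Theorem 1.** *For every rule and every initial state, (1) and (2) have unique global solutions. For $r\le n\le k$ and $z\ge2$,*
$$e_n(t)\le2z^{-(k-n)/s}e^{\beta(z+1)t}.\tag{3}$$
*Consider also a ring of $N$ sites on which each ordered pair of disjoint windows reacts at rate $\kappa/(2N)$. If its initial word frequencies converge in probability to $\mu_0$ as $N\to\infty$, those at time $t$ converge in probability to $\mu_t$.*

For fixed $n$ and $t$, the choice $z=k$ bounds the error by $\exp(-s^{-1}k\log k+O(k))$. The choice $z=e$ gives
$$e_n(t)\le2e^{4\beta t-(k-n)/s}.\tag{4}$$

*Proof.* Let $P,P'$ be the next-letter kernels of $\sigma,\sigma'\in\Sigma_k$, chosen arbitrarily on prefixes of probability zero. For a prefix $w$ and a letter $a$,
$$\sigma(w)\,(P-P')(a|w)=\sigma(wa)-\sigma'(wa)+(\sigma'(w)-\sigma(w))P'(a|w).$$
The absolute values sum to at most $2\|\sigma-\sigma'\|_k$. This bounds the increase in distance each time both Markov processes append a letter. Hence
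$$\|M\sigma-M\sigma'\|_{k+s}\le(1+2s)\|\sigma-\sigma'\|_k.\tag{5}$$

The right side $\mathcal V(\sigma)$ of (2) is therefore Lipschitz on $\Sigma_k$. Exactly $k+s$ windows meet $[1,k]$. With $\omega=\Lambda(k+s)$, the vector $\sigma+\mathcal V(\sigma)/\omega$ is thus an average of probability vectors. Its two marginals agree because $\mathcal L_\nu$ commutes with shifts. Picard iteration for
$$\sigma_t=e^{-\omega t}\sigma_0+\int_0^t\omega e^{-\omega(t-t')}\big(\sigma_{t'}+\mathcal V(\sigma_{t'})/\omega\big)\,dt'$$
stays in $\Sigma_k$. It yields a unique global solution of (2), continuous in $\sigma_0$.

Now let $\alpha_t,\alpha'_t$ be any two continuous curves of states that satisfy (1) for words of length at most $k$ and have the same initial $k$-table. For the moment, let $e_n$ denote their distance. For $r\le n\le k$,
$$\alpha_{t+\delta}|_n=(1-\delta\Lambda(n+s))\,\alpha_t|_n+\delta\Lambda\sum_{I\cap[1,n]\ne\emptyset}(\alpha_tK_I^{\alpha_t})|_{[1,n]}+o(\delta).$$
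The matrix $K^\nu$ is an average of fixed stochastic matrices with weights $\nu(v)$. So corresponding rows of $K^{\alpha_t}$ and $K^{\alpha'_t}$ differ by at most $e_r$ in $\ell^1$. The terms in the sum then differ by at most $e_n+e_r$ for the $n-s$ windows inside $[1,n]$, and by at most $e_{n+s}+e_r$ for the other $2s$. The upper right derivative satisfies
$$\frac{d^+}{dt}e_n\le\beta(e_{n+s}-e_n)+\Lambda(n+s)\,e_r.\tag{6}$$

Let $y_n$ be the right side of (3), and put $j=(n-r)/s$. Since $(n+s)z^{-j}\le s(3+j)2^{-j}\le3s$,
$$\beta(y_{n+s}-y_n)+\Lambda(n+s)y_r\le\beta(z+\tfrac12)y_n<\dot y_n.$$
Also $e_n\le2\le y_n$ for $n>k$, and $e_n(0)=0$ for $n\le k$. The off-diagonal coefficients in (6) are nonnegative, so the comparison principle gives $e_n\le y_n$.

Applied to $\nu^k$ and $\nu^{k'}$ with $k'>k$, this shows that all word probabilities converge as $k\to\infty$, locally uniformly in time. The limit solves (1). Applied to two solutions of (1), it gives uniqueness. Applied to $\nu^k$ and $\mu$, it gives (3).

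On the ring, the frequency of a fixed word makes jumps of size $O(1/N)$ at total rate $O(N)$. Its drift is the right side of (1) up to $O(1/N)$, and its martingale part has variance $O(t/N)$. The frequency processes are thus tight, and every limit solves (1). Uniqueness finishes the proof. ∎

**Convergence of the Entropy:** The predicted entropy $h_k(\sigma_t)$ depends on the whole table, and (3) says nothing at $n=k$. Here the Markov form of the closure matters.

**Theorem 2.** *For every rule and every initial state,*
$$e_k(t)\le Ce^{Ct}\varepsilon_k^{1/2},\qquad |h(\nu_t^k)-h(\mu_t)|\le Ce^{Ct}\varepsilon_k^{1/4}.$$

*Proof.* On words of length $k+s$, the relative entropy of $\mu_t$ with respect to $M(\mu_t|_k)$ is
$$\sum_{j=1}^s(h_k-h_{k+j})(\mu_t)\le s\,\eta_k(\mu_t).$$
Pinsker's inequality and (5) give $e_{k+s}\le(1+2s)e_k+\sqrt{2s\,\eta_k(\mu_t)}$. Inserting this in (6),
$$\frac{d^+}{dt}e_k\le2s\beta\,e_k+\beta\sqrt{2s\,\eta_k(\mu_t)}+\Lambda(k+s)\,e_r.$$
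The coefficient of $e_k$ does not depend on $k$. Lemma A gives $\eta_k(\mu_t)\le C(1+t)\varepsilon_k$, and (4) bounds the last term by $Ce^{4\beta t}k^{-1/2}$. Grönwall's inequality proves the first claim.

The Alicki–Fannes inequality [13] states that if two laws of $(X,Y)$, with $X\in\mathcal A$, have $\ell^1$-distance $\delta\le1$, their conditional entropies $H(X|Y)$ differ by at most $4\delta\log|\mathcal A|+2H_{\rm bin}(\delta)$. Here $H_{\rm bin}$ is the binary entropy. For every $\delta\le2$, the difference is therefore at most $C\sqrt\delta$, whatever the range of $Y$. Hence
$$|h(\nu_t^k)-h(\mu_t)|\le|h_k(\sigma_t)-h_k(\mu_t)|+\eta_k(\mu_t)\le C\sqrt{e_k(t)}+\eta_k(\mu_t),$$
which proves the second claim. ∎

**The Second Law at Finite $k$:** Under (DB), the free energy per site is $F(\nu)=\nu(\varphi)-h(\nu)$. It is lower semicontinuous.

A *context* $\xi$ is a pair of words of length $k-1$, and $\xi[u]$ is the word obtained by placing $u$ between them. For $g:\mathcal A^k\to\mathbb R$, let $G(W)$ be the sum of $g$ over the length-$k$ subwords of $W$. A reaction in contexts $\xi,\zeta$ changes this sum by
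$$\Delta G=G(\xi[u'])+G(\zeta[v'])-G(\xi[u])-G(\zeta[v]).$$
Let $\mathcal C_k$ be the space of *conserved densities*: those $g$ with $\Delta G=0$ for all contexts and all reactions of positive rate. These spaces increase with $k$.

Let $F_k^*$ be the minimum of $F$ over states that agree with $\mu_0$ on $\mathcal C_k$. Let $F^*$ be the minimum over states that do so for every $k$. Compactness and lower semicontinuity give $F_k^*\uparrow F^*$.

**Theorem 3.** *Under (DB), both $F(\nu_t^k)$ and $F(\mu_t)$ are nonincreasing in $t$. With $F_\infty=\lim_{t\to\infty}F(\mu_t)$,*
$$\limsup_{k\to\infty}\ \sup_{t\ge0}|F(\nu_t^k)-F(\mu_t)|\le F_\infty-F^*.\tag{7}$$
*Equality holds if, for infinitely many $k$, the solution of (2) has a strictly positive limit point as $t\to\infty$.*

Thus the predicted free energy is uniformly accurate whenever the true system releases all the free energy that its local conservation laws allow.

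*Proof.* For a state $\nu$, define the flux
$$J=\kappa(u,v;u',v')\,\nu(\xi[u])\,\nu(\zeta[v]),$$
and let $J'$ be the flux of the reverse reaction in the same contexts. Shift each term of $\nu(\mathcal L_\nu g)$ so that the reacting window has a fixed position, and use the symmetry between the two windows. This gives
$$\nu(\mathcal L_\nu g)=\tfrac12\sum J\,\Delta G,\tag{8}$$
summed over contexts and reactions of positive rate. In particular, (1) and (2) preserve the mean of every $g\in\mathcal C_k$.

Suppose $\sigma>0$, let $\nu=M\sigma$, and put
$$g_\sigma(w)=\varphi(w_1\dots w_{\ell+1})+\log\frac{\sigma(w)}{\sigma(w_1\dots w_{k-1})}.$$
Then $F(\nu)=\sigma(g_\sigma)$, and its derivative along (2) is $\sum_w\dot\sigma(w)g_\sigma(w)$. For $g=g_\sigma$, the Markov product formula and (DB) give $\Delta G=\log(J'/J)$. Pairing each reaction with its reverse in (8),
$$\frac{d}{dt}F(\nu_t^k)=-D(\nu_t^k),\qquad D(\nu)=\tfrac14\sum(J-J')\log\frac J{J'}\ \ge0.\tag{9}$$
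Positive tables stay positive, since $\dot\sigma(w)\ge-\omega\sigma(w)$. Monotonicity extends to all initial tables by continuity, and to $\mu_t$ by Theorem 2.

Fix $T$. On $[0,T]$, the error tends to zero by Theorem 2. For $t\ge T$, both free energies lie between $F_k^*$ and $\max\{F(\nu_T^k),F(\mu_T)\}$. Letting $k\to\infty$ and then $T\to\infty$ proves (7).

Finally, let $\sigma^*>0$ be a limit point. The free energy is constant along the trajectory started at $\sigma^*$, so $D(M\sigma^*)=0$. Then $J=J'$ in every term, which means $g_{\sigma^*}\in\mathcal C_k$. For any state $\nu$ agreeing with $\mu_0$ on $\mathcal C_k$, nonnegativity of conditional relative entropy gives
$$F(\nu)\ge\nu(\varphi)-h_k(\nu)\ge\nu(g_{\sigma^*})=\sigma^*(g_{\sigma^*})=F(M\sigma^*).$$
Hence $F(\nu_t^k)\to F_k^*$. The supremum in (7) is then at least $F_\infty-F_k^*\ge F_\infty-F^*$. ∎

**Accuracy for All Times:** Local exchange closes the gap in (7), at a rate that does not depend on $k$.

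**Theorem 4.** *Assume (DB) and (X), and fix positive class densities $\rho$. There are $C<\infty$ and $\gamma>0$ such that, for every initial state with these densities and all $r\le n\le k$,*
$$\boxed{\ \sup_{t\ge0}\|\nu_t^k-\mu_t\|_n\le Ce^{-\gamma(k-n)}.\ }\tag{10}$$
*For the whole table and the entropy,*
$$\sup_{t\ge0}\Big(\|\nu_t^k-\mu_t\|_k+|h(\nu_t^k)-h(\mu_t)|\Big)\le C\varepsilon_k^{\gamma}.\tag{11}$$

So $k=O(\log(1/\delta))$, which means polynomially many equations in $1/\delta$, gives the entire time course of a subsequence probability to accuracy $\delta$.

*Proof.* Lemma C provides a Gibbs state $\pi$ with class densities $\rho$, and a constant $\lambda>0$ independent of $k$. Every positive Markov extension $\nu$ with these densities satisfies $D(\nu)\ge\lambda\,d(\nu)$, where $d(\nu)=F(\nu)-F(\pi)$ is the relative entropy per site with respect to $\pi$. Class densities are conserved and $F$ is bounded, so (9) gives
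$$d(\nu_t^k)\le Ce^{-\lambda t},\qquad d(\mu_t)\le Ce^{-\lambda t}.\tag{12}$$
Initial tables with zeros are handled by mixing in a vanishing amount of $\pi|_k$. The bound for $\mu_t$ follows on letting $k\to\infty$.

Lemma B(a) now gives $e_r(t)\le Ce^{-\lambda t/2}$. For $n\ge r$, extend $\nu|_n$ by one letter using the transition kernel of $\pi$. By Pinsker's inequality and convexity, the result is within $\sqrt{2d(\nu)}$ of $\nu|_{n+1}$. Applying this to both states in (12),
$$e_{n+1}(t)\le e_n(t)+Ce^{-\lambda t/2}.$$
Take $n_0=\max\{r,\ k-\lceil s(4\beta+1)t\rceil\}$. If $n_0>r$, then (4) gives $e_{n_0}(t)\le2e^{-t}$. In either case $k-n_0\le C(1+t)$. For some $\lambda'>0$ independent of $k$, it follows that
$$e_k(t)\le2e^{-t}+C(1+t)e^{-\lambda t/2}\le Ce^{-\lambda't}.\tag{13}$$

Put $t_*=(k-n)/(8\beta s)$. For $t\le t_*$, (4) gives $e_n(t)\le2e^{-(k-n)/(2s)}$. For $t\ge t_*$, (13) gives $e_n(t)\le Ce^{-\lambda't_*}$. This proves (10).

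By (12) and (13), the bracket in (11) is at most $Ce^{-\lambda't}$. By Theorem 2, it is also at most $Ce^{Ct}\varepsilon_k^{1/4}$. The weighted geometric mean of these bounds that eliminates $t$ proves (11). ∎

## 4 Example Systems

### 4.1 Example: "Spin Chain with a Hidden Period"

Our first example shows that (10) has the best possible order. Take Glauber's chain [14], in which the spin $x_i=\pm1$ flips at rate
$$\tfrac12\Big(1-\tfrac\tau2\,x_i(x_{i-1}+x_{i+1})\Big),\qquad0<\tau<1.$$
It satisfies (DB) and (X) with one class. The correlations $c_j=\mathbb E\,x_0x_j$ obey $c_0=1$ and
$$\dot c_j=-2c_j+\tau(c_{j-1}+c_{j+1}),\qquad j\ge1.$$

Compare two initial states. The first repeats a uniformly random word of length $k$ periodically. The second has independent uniform spins. Both have the uniform $k$-table. The difference $\delta_j$ of their correlations starts at $1$ when $j$ is a positive multiple of $k$, and at $0$ otherwise. Expanding the solution of the linear system in powers of $\tau t$ gives
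$$e^{-2t}\frac{(\tau t)^{k-1}}{(k-1)!}\le\delta_1(t)\le e^{-2(1-\tau)t}.\tag{14}$$
At $t=k-1$, the left side is at least $(\tau e^{-2})^{k-1}$. Any method that sees only the initial $k$-table mispredicts $c_1$ by at least half of this for one of the two states. No such method can replace (10) by a superexponential bound.

**Variant:** Exchange without detailed balance.

Use letters $(x,x',y)\in\{\pm1\}^3$. The $x$- and $x'$-tracks are independent Glauber chains. A $y$-spin flips from $-a$ to $a$ at rate
$$\tfrac18+\mathbf 1[y_1=y_2=a]+\tfrac a{32}(x_1x_2-x_1'x_2'),$$
where the subscripts refer to the partner window. This rate is at least $1/16$, so (X) holds.

Start the three tracks independently, with the $y$-spins independent and uniform. Give $x$ and $x'$ the two initial states above, in either order. Both orders have the same $k$-table. The $y$-spins remain independent, and their mean obeys
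$$\dot m=\tfrac14m-\tfrac12m^3\pm\tfrac1{16}\delta_1(t),\qquad m(0)=0.$$
By (14), $\delta_1(t)$ is positive for $t>0$ and tends to zero. Hence $m(t)\to\pm1/\sqrt2$. For every $k$, the all-time error in $m$ is at least $1/\sqrt2$ for one of the two orders. So (DB) cannot be dropped from Theorem 4.

### 4.2 Example: "Spurious Abiogenesis"

This example shows that (X) cannot be dropped either, even when the initial letters are independent. Use the letters $\mathtt O$ (blank), $\mathtt S$ (source), $\mathtt W$ (walker), $\mathtt T$ (anchor), $\mathtt N$ (nutrient) and $\mathtt R$ (replicator), with $r=2$. The following reactions have rate $1$ in both directions:

- $\mathtt{SO}\rightleftharpoons\mathtt{WT}$;
- $\mathtt{WO}\rightleftharpoons\mathtt{OW}$;
- $\mathtt N\rightleftharpoons\mathtt R$ in the first cell of a window, provided the partner window begins with $\mathtt R$ or equals $\mathtt{WS}$.

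Condition (DB) holds with $\ell=0$ and $\varphi=0$. Initially, the letters are independent and uniform on $\{\mathtt O,\mathtt S,\mathtt N\}$.

**Proposition 5.** *The exact solution has $\mu_t(\mathtt R)=0$ for all $t$. For every $k\ge2$, the AK-ODE has $\nu_t^k(\mathtt R)\ge1/12$ for all $t\ge Ck$, and $\nu_t^k(\mathtt R)\to1/6$.*

*Proof.* On a ring, every reaction preserves the following property: the first non-blank letter to the right of each $\mathtt W$ is $\mathtt T$. So $\mathtt{WS}$ never occurs, and no $\mathtt R$ is ever made. By Theorem 1, $\mu_t(\mathtt{WS})=\mu_t(\mathtt R)=0$.

Now write $\nu=\nu_t^k$. A word with at most two non-blank letters can be altered through at most six windows, so its loss rate is at most $\Gamma=6\Lambda$. Fix $T>0$. On $[0,T]$, the words $\mathtt O^{k-1}\mathtt S$ and $\mathtt O^{k-2}\mathtt{SO}$ then have probability at least $\theta=3^{-k}e^{-\Gamma T}$. Put
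$$y_j=\nu(\mathtt O^{k-1-j}\mathtt W\mathtt O^j)\quad(0\le j\le k-1),\qquad z_j=\nu(\mathtt W\mathtt O^j\mathtt S)\quad(0\le j\le k-2).$$
The Markov product formula gives
$$\nu(\mathtt O^{k-1}\mathtt{SO})\ge\theta^2,\qquad \nu(\mathtt W\mathtt O^{k-1}\mathtt S)\ge\theta\,y_{k-1}.$$
The second word is impossible in the true system. The closure admits it because the walker's anchor is out of view.

Keeping one gain term in each rate equation,
$$\dot y_0\ge\theta^2-\Gamma y_0,\quad \dot y_j\ge y_{j-1}-\Gamma y_j,\quad \dot z_{k-2}\ge\theta y_{k-1}-\Gamma z_{k-2},\quad \dot z_j\ge z_{j+1}-\Gamma z_j.$$
Integrating these $2k-1$ inequalities in turn gives
$$\nu_T^k(\mathtt{WS})=z_0(T)\ge27^{-k}e^{-4\Gamma T}\frac{T^{2k-1}}{(2k-1)!}.\tag{15}$$
In particular, $z_0\ge e^{-Ck}$ on $[k,k+1]$.

The replicator density $R(t)$ obeys $\dot R=(R+z_0)(\tfrac13-2R)$. It is nondecreasing, and $\dot R\ge(R+z_0)/6$ while $R\le1/12$. Thus $R(k+1)\ge e^{-Ck}$. Exponential growth then brings $R$ to $1/12$ within a further time $O(k)$, after which it converges to $1/6$. ∎

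This example also shows that Theorem 1 is sharp in two respects. At fixed time, (15) gives an error of at least $\exp(-2k\log k-O(k))$, so the order $k\log k$ in the exponent is correct. The time up to which (4) guarantees accuracy is proportional to $k$, and this order cannot be improved for general rules.

## 5 Conclusion and Outlook

For every finite-range rule, the AK-ODE converges on bounded time intervals, and so does its entropy. Under detailed balance, it obeys the second law exactly at every window length. With local exchange as well, one window length serves for all times, and the local error is exponentially small in that length.

Section 4.2 has a practical consequence for studies of abiogenesis. Agreement between window lengths about the final replicator density does not show that the replicator is real. In that example, all window lengths agree and all are wrong. The artifact shows up as an onset time that grows with $k$.

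Some questions remain open. We have not optimized $\gamma$, and we do not claim that the algebraic rate in (11) is sharp. Theorem 4 does not cover constrained systems such as the chemical Turing machines of [1], although Theorems 1 and 2 do. Finally, we do not know whether every positive initial table has a positive limit point under (DB). If so, (7) would be an equality for every initial state of full support.

## Appendix A: Growth of Block Correlations

**Lemma A.** *Every solution of (1) satisfies $\eta_k(\mu_t)\le\eta_k(\mu_0)+C(1+t)/k$.*

*Proof.* Give each window a Poisson clock of rate $\Lambda$. When it rings at time $t$, update the window with $K^{\mu_t}$. This standard graphical construction defines a process $X_t$ with $X_0\sim\mu_0$. Its law and $\mu_t$ solve the same linear hierarchy. The comparison argument of Theorem 1, without the last term of (6), shows that $X_t\sim\mu_t$.

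Cut $\mathbb Z$ into blocks $B_i$ of length $k$. Let $Y_t$ start from $X_0$ and use the same randomness, but ignore windows that meet two blocks.

Suppose $X_t(j)\ne Y_t(j)$. Then there is a chain of successively overlapping windows, ringing at increasing times, that starts with an ignored window and ends with one containing $j$. If $j$ has distance $d_j$ from the complement of its block, the chain has at least $d_j/s$ members. Counting chains backward from $j$,
$$p_j:=\mathbb P(X_t(j)\ne Y_t(j))\le\sum_{m\ge d_j/s}\frac{(2r\Lambda t)^m}{m!}\le e^{2er\Lambda t-d_j/s}.$$
Since also $p_j\le1$, the sum of $\sqrt{p_j}$ over one block is at most $C(1+t)$. By Fano's inequality, the entropies of $X_t$ and $Y_t$ on any finite set of sites differ by at most $C\sum_j\sqrt{p_j}$, summed over that set.

Consider
$$\mathcal I_N(X)=\sum_{i=1}^NH(X_{B_i})-H(X_{B_1\cup\dots\cup B_N}).$$
This is the relative entropy of the joint law of $N$ blocks with respect to the product of their marginals. The blocks of $Y_t$ arise from those of $X_0$ through independent channels, so data processing gives $\mathcal I_N(Y_t)\le\mathcal I_N(X_0)$. Hence
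$$\mathcal I_N(X_t)\le\mathcal I_N(X_0)+CN(1+t).$$
Divide by $Nk$ and let $N\to\infty$. ∎

## Appendix B: Distance from a Gibbs State

We use the standard transfer-matrix description of one-dimensional Gibbs states [15]. Let $\psi:\mathcal A^{\ell+1}\to\mathbb R$ satisfy $|\psi|\le B$. In this appendix we may assume $\ell\ge1$.

The Gibbs state $\pi_\psi$ is a Markov process of memory $\ell$. Its transition probabilities are at least some $p=p(B,\ell,|\mathcal A|)>0$. Let $\mathsf P(\psi)$ be the logarithm of the leading eigenvalue of the transfer matrix with weights $e^{-\psi}$. This function is smooth, and its derivative in a direction $g$ is $-\pi_\psi(g)$.

Write $X^-=(X_j)_{j\le0}$ for the past and $\mathrm{KL}$ for relative entropy. The relative entropy per site is
$$d(\nu|\psi)=\mathbb E_\nu\,\mathrm{KL}\big(\nu(X_1|X^-)\,\big\|\,\pi_\psi(X_1|X^-)\big)=\nu(\psi)-h(\nu)+\mathsf P(\psi).\tag{16}$$

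**Lemma B.** *With constants depending only on $B$, $\ell$ and $|\mathcal A|$:*

*(a) Every state satisfies $\|\nu-\pi_\psi\|_n\le Cn\sqrt{d(\nu|\psi)}$.*

*(b) Every positive Markov state $\nu$, of any memory, satisfies*
$$d(\nu|\psi)\le C\,\mathbb E_\nu\big\|\nu(X_0|X_{\ne0})-\pi_\psi(X_0|X_{\ne0})\big\|_{\ell^1}^2.$$

*Proof.* Write $\pi=\pi_\psi$ and $d=d(\nu|\psi)$. Let $Z$ consist of the last $n$ letters of $X_1,\dots,X_N$. We first show
$$\Big(\mathbb E_\nu\|\nu(Z|X^-)-\pi(Z|X^-)\|_{\ell^1}^2\Big)^{1/2}\le(n+\ell p^{-\ell})\sqrt{2d}.\tag{17}$$

Given $X^-$, let $Q_j$ be the law of $Z$ when letters $1,\dots,j$ are drawn from the next-letter kernel of $\nu$, and the rest from that of $\pi$. Let $\Delta_j$ be the $\ell^1$-distance between the two kernels at site $j$. Pinsker's inequality gives $\mathbb E_\nu\Delta_j^2\le2d$.

We have $\|Q_j-Q_{j-1}\|_{\ell^1}\le a_j\,\mathbb E_\nu[\Delta_j|X^-]$, where $a_j=1$ is always admissible. Every $\ell$ steps, the chain $\pi$ contracts the distance between laws of its last $\ell$ letters by a factor at most $1-p^\ell$. So for $j\le N-n$ we can take $a_j=(1-p^\ell)^{\lfloor(N-n-j)/\ell\rfloor}$. Then $\sum_ja_j\le n+\ell p^{-\ell}$, and Minkowski's inequality proves (17). Averaging over $X^-$ and letting $N\to\infty$ proves (a).

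For (b), let $d_n$ be the $\nu$-averaged relative entropy between the conditional laws of $X_1,\dots,X_n$ under $\nu$ and $\pi$, given all other letters. Now put $Z=(X_{n+1},\dots,X_{n+\ell})$. Under $\pi$, this conditional law depends only on $X^-$ and $Z$. Convexity and the chain rule give
$$d_n\ge(n+\ell)\,d-\mathbb E_\nu\,\mathrm{KL}\big(\nu(Z|X^-)\,\|\,\pi(Z|X^-)\big).$$
We use the elementary bound $\mathrm{KL}(Q\|Q')\le\|Q-Q'\|_{\ell^1}^2/\min Q'$. Since $\pi(Z|X^-)\ge p^\ell$, (17) bounds the last term by $C_1d$, with $C_1$ independent of $n$. Fix $n=\lceil C_1\rceil$. Then $d\le d_n$.

It remains to compare $d_n$ with $d_1$. For a probability measure $Q$ on $\mathcal A^n$ and $f\ge0$,
$$\mathrm{Ent}_Qf=\inf_{c>0}Q\big(f\log(f/c)-f+c\big),$$
and the integrand is nonnegative. The same formula holds for the averaged entropy in coordinate $i$, with $c$ allowed to depend on the other coordinates. Comparison with the uniform measure, for which entropy tensorizes, gives
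$$\mathrm{Ent}_Qf\le\frac{\max Q}{\min Q}\sum_{i=1}^nQ(\mathrm{Ent}_{Q,i}f).$$
This is the Holley–Stroock perturbation argument [16].

Apply it with $Q$ the conditional law under $\pi$, so that $\min Q\ge p^{n+\ell}$, and $f$ the density of the conditional law under $\nu$. Averaging and using stationarity gives $d_n\le np^{-n-\ell}d_1$. The elementary bound on $\mathrm{KL}$, applied to $d_1$, proves (b). ∎

## Appendix C: Dissipation Independent of Window Length

**Lemma C.** *Assume (DB) and (X), and fix positive class densities $\rho$. There is a function $\chi$ of one letter, constant on classes, such that $\pi=\pi_{\varphi-\chi}$ has class densities $\rho$. Every state $\nu$ with these densities satisfies $F(\nu)-F(\pi)=d(\nu|\varphi-\chi)$. Moreover, there is $\lambda>0$ such that*
$$D(M\sigma)\ge\lambda\,\big(F(M\sigma)-F(\pi)\big)$$
*for every $k\ge r$ and every positive $\sigma\in\Sigma_k$ with class densities $\rho$.*

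*Proof.* The function $\chi\mapsto\mathsf P(\varphi-\chi)-\rho\cdot\chi$ is unchanged by adding a constant to $\chi$. Applying (16) to a constant tape shows that it is at least
$$(\min\rho)(\max\chi-\min\chi)-\max|\varphi|.$$
It therefore has a minimum, and there $\pi_{\varphi-\chi}$ has class densities $\rho$. The identity for $F(\nu)-F(\pi)$ follows from (16).

Let $\nu=M\sigma$ and $D=D(\nu)$. We show that small dissipation forces the single-site conditional laws of $\nu$ to be close to those of some Gibbs state.

*Step 1: from reactions to net moves.* For $U,V\in\mathcal A^L$, define a vector indexed by pairs of contexts:
$$\Phi(U,V)_{\xi,\zeta}=\Big(\nu(\xi[U])\,\nu(\zeta[V])\,e^{E(U)+E(V)}\Big)^{1/2}.$$
Suppose that one reaction of rate $\kappa>0$ turns $(U,V)$ into $(U',V')$. By the Markov property, lengthening the contexts in (9) does not change the ratios $J/J'$, and so does not change the sum. We may thus use the full words $\xi[U]$ and $\zeta[V]$.

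By (DB), the two fluxes are then $\Phi(U,V)_{\xi,\zeta}^2$ and $\Phi(U',V')_{\xi,\zeta}^2$, each multiplied by the same factor $\kappa e^{-E(U)-E(V)}$. The inequality $(J-J')\log(J/J')\ge4(\sqrt J-\sqrt{J'})^2$ gives
$$\|\Phi(U,V)-\Phi(U',V')\|_{\ell^2}^2\le CD.\tag{18}$$
Fix one reaction sequence for each of the finitely many moves in (X). By the triangle inequality, (18) also holds for these moves.

*Step 2: single-site conditional laws.* Let $x$ denote all letters of $\xi[U]$ except the central letter $a$. Since $x$ includes at least $k-1$ letters on each side, $p_x(a)=\nu(a|x)$ is the conditional law given the whole remaining tape. Put
$$w_x(a)=e^{-E(U)},\qquad f_x(a)=p_x(a)/w_x(a).$$
Then $C^{-1}\le w_x\le C$, $f_x\le C$ and $\sum_af_x(a)\ge C^{-1}$. If $y$ and $b$ are defined likewise from $\zeta[V]$, then $\Phi^2=\nu(x)\nu(y)f_x(a)f_y(b)$.

Sum (18) over the moves of each type, and use the bound on $f$ to remove the square roots. For independent $x$ and $y$ drawn from $\nu$, this gives
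$$\mathbb E\big(f_x(a)-f_x(b)\big)^2\le CD\qquad\text{for $a,b$ in the same class},\tag{19}$$
$$\mathbb E\big(f_x(a)f_y(b)-f_x(b)f_y(a)\big)^2\le CD\qquad\text{for all }a,b.\tag{20}$$

*Step 3: effective chemical potentials.* Put $m(a)=\mathbb Ef_y(a)$, and let $\bar m(a)$ be the average of $m$ over the class of $a$. We have $C^{-1}\nu(a)\le m(a)\le C\nu(a)$. Since the class densities are positive, $C^{-1}\le\bar m\le C$. By (19), $|m-\bar m|^2\le CD$. Averaging over $y$ inside the square in (20), by Jensen's inequality, therefore gives
$$\mathbb E\big(f_x(a)\bar m(b)-f_x(b)\bar m(a)\big)^2\le CD.$$

Multiply the expression in parentheses by $w_x(a)w_x(b)$ and sum over $b$. The result is $p_x(a)Z_x-w_x(a)\bar m(a)$, where $Z_x=\sum_bw_x(b)\bar m(b)\ge C^{-1}$. Hence
$$\mathbb E\,\big\|p_x-w_x\bar m/Z_x\big\|_{\ell^1}^2\le CD.$$

Since $L>2\ell$, the vector $w_x\bar m/Z_x$ is the single-site conditional law of $\pi_\psi$ for $\psi=\varphi-\log\bar m$. This potential is bounded independently of $k$ and $\sigma$. Lemma B(b) thus gives $d(\nu|\psi)\le CD$.

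Finally, $\log\bar m$ is constant on classes, so it has the same mean under $\nu$ and $\pi$. By (16),
$$F(\nu)-F(\pi)=d(\nu|\psi)-d(\pi|\psi)\le d(\nu|\psi)\le CD.\qquad∎$$

## References

[1] T. Fischbacher, *Life at the Boundary of Chemical Kinetics and Program Execution*, arXiv:2503.19177 (2025).

[2] H. A. Gutowitz, J. D. Victor, B. W. Knight, *Local structure theory for cellular automata*, Physica D 28, 18 (1987).

[3] D. ben-Avraham, J. Köhler, *Mean-field (n,m)-cluster approximation for lattice models*, Phys. Rev. A 45, 8358 (1992).

[4] K. Pioch, L. Grüne, T. Kriecherbauer, M. Margaliot, *Structure preserving properties of higher order moment closures for TASEP*, arXiv:2604.15925 (2026).

[5] T. M. Liggett, *Interacting Particle Systems*, Springer (1985).

[6] K. Hu, K. Ramanan, *An H-theorem for a conditional McKean-Vlasov process related to interacting diffusions on regular trees*, arXiv:2412.07710 (2024).

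[7] Y. Khoo, B. Li, Y. Wang, S. Yang, *Learning observable propagation with sparse local moments*, arXiv:2611.18448 (2026).

[8] R. Holley, *Free energy in a Markovian model of a lattice spin system*, Commun. Math. Phys. 23, 87 (1971).

[9] C. D. Levermore, *Moment closure hierarchies for kinetic theories*, J. Stat. Phys. 83, 1021 (1996).

[10] T. Klein Kvorning, L. Herviou, J. H. Bardarson, *Time-evolution of local information: thermalization dynamics of local observables*, SciPost Phys. 13, 080 (2022).

[11] B. Zegarliński, *Log-Sobolev inequalities for infinite one dimensional lattice systems*, Commun. Math. Phys. 133, 147 (1990).

[12] P. Caputo, M. Morellini, *Kac's Program and Relative Entropy Decay for Nonlinear Spin-Exchange Dynamics*, arXiv:2511.05223 (2025).

[13] R. Alicki, M. Fannes, *Continuity of quantum conditional information*, J. Phys. A 37, L55 (2004).

[14] R. J. Glauber, *Time-dependent statistics of the Ising model*, J. Math. Phys. 4, 294 (1963).

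[15] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter (1988).

[16] R. Holley, D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46, 1159 (1987).
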